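\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\seq}{\mathrm{seq}}
\newcommand{\ran}{\mathrm{ran}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\title{Routing in Large Clos Networks. \\ The Asymptotic Optimality of Sequential Hunting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study three-stage Clos networks with many outer switches, each offered Poisson traffic of load $a$, in which a call cannot be rerouted once it is connected. We prove that the smallest number of middle switches with which some routing rule achieves blocking probability $b$ is $(1-b)a+2(1-\sqrt b)\sqrt a+o(\sqrt a)$, and that sequential hunting, or first-fit, attains this value. This holds for fixed $b$ and for $b$ tending to zero more slowly than $a^{-1/3}$. It solves Bene\v{s}'s optimal routing problem for these networks to second order. We also prove that random hunting requires a strictly larger multiple of $\sqrt a$, which is unbounded as $b\to0$.
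\end{abstract}

\section{Introduction.}
This paper is about routing calls in a large three-stage Clos network \cite{clos}. Such a network has $r$ input switches, $r$ output switches and $m$ middle switches, and each middle switch has one link to every input and output switch. A call from an input switch to an output switch needs a middle switch whose links to both are idle, and it keeps these two links until it ends. A call can therefore be lost although both of its ends have idle links, because those links lead to different middle switches. The same difficulty arises in an optical cross-connect without wavelength converters. There the middle switches are wavelengths, and a connection must use the same wavelength on its incoming and outgoing fibers.

The number of lost calls depends on which middle switch is chosen when several are available. Bene\v{s} posed the problem of finding the rule with the smallest blocking probability \cite{benes66}, and recorded the engineering principle that calls should be packed into the heavily loaded part of a network \cite{benes65}. The simplest way to pack is \emph{sequential hunting}, also called first-fit, which numbers the middle switches once and always takes the first available one. The usual alternative is \emph{random hunting}, which takes a uniformly random available one. Simulations have long favored packing. To our knowledge, it has not been proved for large networks that a packing rule is close to optimal, or that it improves on random hunting.

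Our main result determines the optimal performance to second order, for uniform Poisson traffic and exponential holding times. We let $r\to\infty$, and then let the load $a$ offered to each outer switch grow. Blocking probability $b$ requires $(1-b)a$ middle switches just to hold the accepted calls. We show that every rule needs $(2(1-\sqrt b)+o(1))\sqrt a$ more, even if it sees the whole network and may reject calls at will. Sequential hunting needs no more than that. The two bounds are Theorems \ref{thm:lower} and \ref{thm:seq}, and they are combined in Theorem \ref{thm:main}.

The lower bound rests on the fact that an efficient rule must reuse links soon after they are released. The recently released links form a sparse random set. We show by an entropy argument that no rule can shape these sets so that they meet more often than a Poisson approximation predicts. For the upper bound, the difficulty is that a call which overflows the first $k$ middle switches sees a biased state of its two ends. Sequential hunting is monotone, so all of these biases have the same sign, and one stationarity identity then bounds their sum.

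The same tools separate the two hunting rules. Theorem \ref{thm:random} shows that under random hunting the coefficient of $\sqrt a$ is at least $\sqrt{(1-b)\log(1/b)}$. This exceeds $2(1-\sqrt b)$ for every $b\in(0,1)$.

We now describe earlier work. The classical estimates of blocking in such networks are those of Jacobaeus \cite{jacobaeus} and Lee \cite{lee}. They postulate a distribution for the busy links and do not derive it from a routing rule. Exact solutions exist for the thermodynamic model of Bene\v{s}, which was designed to have a product-form equilibrium; see Pippenger \cite{pippenger}. Packing was studied by simulation and approximation by Ackroyd \cite{ackroyd} and by Mun, Tang and Devarajan \cite{mun}. Rigorous work on packing in large networks has concerned the worst case, where the results are negative: apart from networks with very few outer switches, packing does not reduce the number of middle switches needed to exclude blocking altogether \cite{yang,chang}.

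In optical networks, Barry and Humblet \cite{barry} used a model of Lee's type to estimate the value of wavelength conversion. The work closest to our upper bound is that of Karasan and Ayanoglu \cite{karasan} and Harai, Murata and Miyahara \cite{harai}, who approximate first-fit by following the traffic that overflows from each wavelength to the next. We use this decomposition too, but make no independence assumption on the wavelengths or the overflow traffic. Simulation comparisons of assignment rules can be found in \cite{zang}. The limit $r\to\infty$ is the diverse routing limit of loss network theory \cite{whitt,kelly}.

First-fit with random departures has been analyzed rigorously for a single linear memory, by Coffman, Kadota and Shepp \cite{cks} and by Ernst, Stolyar and Wang \cite{esw}. Our problem is also a form of online edge coloring, with middle switches as colors. For simple graphs of large maximum degree $\Delta$ whose edges never depart, $(1+o(1))\Delta$ colors suffice \cite{bsvw} and $\Delta+\Omega(\sqrt\Delta)$ can be necessary \cite{cpw}. These results do not cover the steady state with departures.

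Section \ref{sec:model} gives the model and states the main result. Section \ref{sec:lower} proves the lower bound. Section \ref{sec:mf} describes the limit $r\to\infty$ of a hunting rule through one tagged pair of switches. Section \ref{sec:seq} applies this description to sequential hunting and completes the proof of Theorem \ref{thm:main}. Section \ref{sec:random} treats random hunting, and Section \ref{sec:open} lists what remains open.

We write $[k]=\{1,\dots,k\}$ and $(x)_s=x(x-1)\cdots(x-s+1)$, and we take $0^0=1$. The indicator of an event $G$ is $\1\{G\}$, and $\E[X;G]$ means $\E[X\1\{G\}]$. Logarithms are natural.

\section{The model and the main result.}\label{sec:model}
We call the middle switches \emph{colors} and identify them with $[m]$. A color is \emph{idle} at an outer switch if the link between them carries no call. Calls for each of the $r^2$ pairs of an input and an output switch arrive as independent Poisson processes of rate $a/r$. Holding times are independent and exponential with mean $1$. An arriving call is either lost or given a color that is idle at both of its ends, which it keeps until it terminates.

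A \emph{rule} makes this decision. It may use the whole past of the network, randomize, and reject calls that could be connected, but it does not know future arrivals or terminations. This is a finite Markov decision problem, so the long-run fraction of lost calls is minimized by a stationary rule \cite{puterman}. We therefore consider only stationary rules. Each has a unique steady state, since the empty state can be reached from every state.

Let $B$ be the steady-state probability that a call is lost, and let $I$ be the mean number of idle colors at a uniformly chosen input switch. The mean is the same for an output switch. Little's law gives
\begin{equation}\label{eq:little}
m=(1-B)a+I.
\end{equation}
Thus minimizing $B$ is the same as minimizing $I$.

Let $B^{\opt}(m,a)$, $B^{\seq}(m,a)$ and $B^{\ran}(m,a)$ denote $\liminf_{r\to\infty}B$ under an optimal rule, sequential hunting and random hunting. Define $I^{\opt}$, $I^{\seq}$ and $I^{\ran}$ from these by \eqref{eq:little}. Our first theorem applies to all rules.

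\begin{theorem}\label{thm:lower}
Suppose that $a\to\infty$ and $m/a\to1-b_0$, where $0\le b_0<1$. Then
\[\liminf \frac{I^{\opt}(m,a)}{\sqrt a}\ge 2\big(1-\sqrt{b_0}\big).\]
\end{theorem}

The second bounds the number of idle links under sequential hunting in terms of the rate of lost calls.

\begin{theorem}\label{thm:seq}
Under sequential hunting, $B$ converges as $r\to\infty$ for all $m$ and $a$. There is an absolute constant $C$ such that, with $L=aB^{\seq}(m,a)$,
\begin{align}
I^{\seq}(m,a)&\le 2\big(\sqrt a-\sqrt L\big)+Ca^{2/3}L^{-1/4} &&\text{if } L\ge Ca^{2/3},\label{eq:sharp}\\
I^{\seq}(m,a)&\le C\sqrt a\,\log a &&\text{if } L\ge\sqrt a\ge 8.\label{eq:crude}
\end{align}
\end{theorem}

For a target blocking probability $b\in(0,1)$, let $m^{\opt}(a,b)$ be the smallest $m$ with $B^{\opt}(m,a)\le b$, and define $m^{\seq}$ and $m^{\ran}$ in the same way. These numbers are finite. Indeed, a hunting rule loses a call only if one of its ends carries at least $m/2$ calls, and the number of calls at a switch is dominated by a Poisson variable of mean $a$. We can now state the main result.

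\begin{theorem}\label{thm:main}
Suppose that $a\to\infty$, that $b=b(a)\to b_0\in[0,1)$, and that $a^{1/3}b\to\infty$. Then $m^{\opt}(a,b)$ and $m^{\seq}(a,b)$ are both equal to
\[(1-b)a+2\big(1-\sqrt{b_0}\big)\sqrt a+o(\sqrt a).\]
\end{theorem}

\begin{remark}
The constant can be guessed as follows. Under sequential hunting, color $c$ is offered about $a-c$ calls per switch per unit time, and accepts about one. If it were idle with probability $h$ at each end of an offered call, independently, we would have $(a-c)h^2\approx1$. Summing $h\approx(a-c)^{-1/2}$ over $c\le(1-b)a$ gives $2(1-\sqrt b)\sqrt a$.
\end{remark}

Theorems \ref{thm:lower} and \ref{thm:seq} also apply at the critical load $a=m$, which lies outside the range of Theorem \ref{thm:main}. There $aB=I$, and they give
\begin{equation}\label{eq:critical}
\frac{2-o(1)}{\sqrt m}\le B^{\opt}(m,m)\le B^{\seq}(m,m)\le \frac{C\log m}{\sqrt m}.
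\end{equation}

\section{The lower bound.}\label{sec:lower}
Following \cite{fknp}, call a random set $F\subseteq[m]$ \emph{$\theta$-spread} if $\PP(S\subseteq F)\le\theta^{|S|}$ for every $S\subseteq[m]$. The proof of Theorem \ref{thm:lower} uses the fact that the intersection of two independent spread sets has an approximately mixed Poisson size. Some such hypothesis is needed, since the lines of a projective plane on $m$ points have size about $\sqrt m$ and always meet.

\begin{lemma}\label{lem:poisson}
For all $K,\epsilon>0$ the following holds when $m$ is large enough. Let $F$ and $F'$ be independent $\theta$-spread subsets of $[m]$, where $\theta=K/\sqrt m$, and let $W=|F\cap F'|$. Then there is a random variable $\Lambda\ge0$ with $\E\Lambda\le\E W$ and
\[\big|\E(1-z)^W-\E e^{-z\Lambda}\big|\le\epsilon,\qquad 0\le z\le1.\]
\end{lemma}

We defer the proof to Section \ref{sec:poisson}. Jensen's inequality gives $\E e^{-\Lambda}\ge e^{-\E\Lambda}$ and $\E e^{-z\Lambda}\le(\E e^{-\Lambda})^z$. Since $1/(1+W)=\int_0^1(1-z)^Wdz$, the lemma implies
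\begin{align}
\PP(W=0)&\ge e^{-\E W}-\epsilon,\label{eq:void}\\
\E\frac1{1+W}&\le\int_0^1\big(\PP(W=0)+\epsilon\big)^z\,dz+\epsilon.\label{eq:inverse}
\end{align}

\subsection{Fresh links.}\label{sec:fresh}
Consider a finite network in steady state under any rule. We give each link a process of \emph{ticks}. A busy link ticks when its call terminates. An idle link ticks at rate $1$ by an auxiliary independent clock, with no effect on the network. Different links on the input side carry different calls, so their tick processes have intensity $1$ and no common jumps. They are therefore independent Poisson processes of rate $1$. The same holds on the output side.

Fix $\theta>0$. A color is \emph{fresh} at a switch if it is idle there and its link has ticked in the last $\theta$ time units. A call that takes a link which is not fresh ends an idle period of length at least $\theta$. By Little's law, such periods end at an average rate of at most $I/\theta$ per switch. Counting both ends of the call, we obtain
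\begin{equation}\label{eq:stale}
\PP(\text{a call gets a color that is not fresh at both of its ends})\le\frac{2I}{a\theta}.
\end{equation}

Let $F$ and $F'$ be the sets of fresh colors at the two ends of an arriving call. The ends are uniform and independent of each other and of the past, so $F$ and $F'$ are conditionally independent given the past. The sets of colors that have ticked in the last $\theta$ time units are i.i.d.\ over the input switches, and each contains every color independently with probability $1-e^{-\theta}<\theta$. The same is true of the output switches. Hence, by the law of large numbers, the conditional laws of $F$ and $F'$ are $\theta$-spread with probability tending to $1$ as $r\to\infty$. For fixed $m$ and $\theta$ this convergence is uniform over rules.

\subsection{Proof of Theorem \ref{thm:lower}.}
The idea is that colors which are rarely idle must be reused as often as the others. This forces a lower bound on the sum of their squared idle fractions.

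\begin{proof}
For each $a$ choose a network size $r\ge a$ and a rule with $I\le I^{\opt}(m,a)+1$. We may take $r$ so large that, for each $\theta=K/\sqrt m$ with $K\le a$ a positive integer, the spread property above fails with probability at most $1/a$. It suffices to consider a subsequence along which $I/\sqrt a\to\iota<\infty$, and to show that $\iota\ge2(1-\sqrt{b_0})$.

Let $X_c$ be the fraction of input switches at which color $c$ is idle. Each call uses one link on each side, so $X_c$ is also the fraction of output switches at which $c$ is idle. The measure
\[\rho_a=\frac1a\sum_{c=1}^m\PP\big(\sqrt aX_c\in\cdot\,\big)\]
on $[0,\infty)$ has mass $m/a$ and first moment $I/\sqrt a$. Along a further subsequence it converges weakly to a measure $\rho$ of mass $1-b_0$ and first moment at most $\iota$.

Fix $z>0$ with $\rho\{z\}=0$. Put $y=z/\sqrt a$ and $S=\{c:X_c\le y+1/r\}$. The process $X_c$ moves by steps of size $1/r$, and in steady state it crosses each level equally often in the two directions. So the rate of assignments of $c$ made while $X_c\le y+1/r$ equals the rate of terminations on $c$ while $X_c\le y$. The latter is $r\E[1-X_c;X_c\le y]$. Summing over $c$ and dividing by the arrival rate $ar$ gives
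\[\PP(\text{a call gets a color in }S)\ge(1-y)\rho_a[0,z].\]

Now take $\theta=K/\sqrt m$ with $K$ a fixed integer. By \eqref{eq:stale}, the same probability is at most $\PP(F\cap F'\cap S\ne\emptyset)+2\iota/K+o(1)$. Given the past, $S$ is fixed and $|F\cap F'\cap S|$ has mean at most $\sum_{c\in S}X_c^2$. Apply \eqref{eq:void} conditionally to $F\cap S$ and $F'$, and then apply Jensen's inequality. Since Poisson arrivals see the steady state,
\[\PP(F\cap F'\cap S\ne\emptyset)\le1-\exp\Big(-\int_{[0,\,z+\sqrt a/r]}x^2\,\rho_a(dx)\Big)+o(1).\]
Letting $a\to\infty$ and then $K\to\infty$, we conclude that
\begin{equation}\label{eq:constraint}
\int_{[0,z]}x^2\,\rho(dx)\ge-\log\big(1-\rho[0,z]\big).
\end{equation}
By monotone limits, this holds for every $z\ge0$, and also with $[0,z)$ in place of $[0,z]$.

For $0<u<1-b_0$ let $\xi(u)=\inf\{z:\rho[0,z]\ge u\}$ and $\xi_*(u)=(1-u)^{-1/2}$. We claim that
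\begin{equation}\label{eq:major}
\int_0^u\xi^2\ge-\log(1-u)=\int_0^u\xi_*^2.
\end{equation}
With $z=\xi(u)$, the point $u$ lies between $\rho[0,z)$ and $\rho[0,z]$, and \eqref{eq:constraint} gives the claim at these two endpoints. Between them the left side is affine and the right side is convex, so the claim follows.

Letting $u\downarrow0$ in \eqref{eq:major} shows that $\xi\ge1$. Thus $1/(2\xi)$ is bounded, nonnegative and nonincreasing, and so it is a positive mixture of indicators of intervals starting at $0$. The inequality $(\xi-\xi_*)^2\ge0$ and \eqref{eq:major} now give, for $v<1-b_0$,
\[\int_0^v(\xi-\xi_*)\ge\int_0^v\frac{\xi^2-\xi_*^2}{2\xi}\ge0.\]
Therefore $\iota\ge\int_0^{1-b_0}\xi\ge\int_0^{1-b_0}\xi_*=2(1-\sqrt{b_0})$.
\end{proof}

\subsection{Intersections of spread sets.}\label{sec:poisson}
To prove Lemma \ref{lem:poisson} we reveal a bounded number of elements of $F$, after which its next few elements are nearly independent. This is the pinning argument of Montanari \cite{montanari} and Raghavendra and Tan \cite{rt}. The spread condition is what makes the number of revealed elements independent of $m$.

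\begin{proof}[Proof of Lemma \ref{lem:poisson}.]
We may assume $K\ge1$ and $\epsilon<1$. Put $\delta=\epsilon/5$. Choose an integer $k\ge1$ with $K^{2k}/k!\le\delta$, and then an integer $M$ with $(2K^2/\delta)^k\sqrt{k/M}\le\delta/2$. Let $N=2Mk$ and $n=\lceil m\theta/\delta\rceil$. For large $m$ we have $n-N\ge\max(m\theta,n/2)$ and $n\theta\le2K^2/\delta$. All $o(1)$ terms below are uniform in the laws of $F$ and $F'$.

By Markov's inequality, $\PP(|F|>n)\le\delta$. Replace $F$ by the empty set on this event. This keeps $F$ spread, does not increase $\E W$, and changes $\E(1-z)^W$ by at most $\delta$. It remains to prove the lemma with error $4\delta$ when $|F|\le n$.

List the elements of $F$, together with $n-|F|$ copies of a symbol $*$, in uniformly random order as $Y_1,\dots,Y_n$. This sequence is exchangeable and independent of $F'$. Let $\nu$ be the probability measure with $\nu(*)=1/2$ and $\nu(c)=1/(2m)$ for $c\in[m]$. For a word $w$ of length $j\le N$ with $s$ entries other than $*$, the spread condition gives
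\begin{equation}\label{eq:density}
\PP\big((Y_1,\dots,Y_j)=w\big)\le\Big(\frac{\theta}{n-N}\Big)^s\le m^{-s}=2^j\nu^{\otimes j}(w).
\end{equation}

Let $D_j$ be the expected relative entropy, with respect to $\nu$, of the conditional law of $Y_{j+1}$ given $Y_1,\dots,Y_j$. These numbers are nonnegative, and they are nondecreasing by exchangeability and convexity. The chain rule and \eqref{eq:density} give $\sum_{j<N}D_j\le N\log2$, so $D_{Mk}\le2$. Hence we can fix $j\le(M-1)k$ with $D_{j+k}-D_j\le2/M$.

Let $\cG=\sigma(Y_1,\dots,Y_j)$. Given $\cG$, let $\tilde Y_1,\dots,\tilde Y_k$ be independent samples from the conditional law of $Y_{j+1}$. The expected conditional relative entropy of $(Y_{j+1},\dots,Y_{j+k})$ with respect to $(\tilde Y_1,\dots,\tilde Y_k)$ is $\sum_{i<k}(D_{j+i}-D_j)\le2k/M$. By Pinsker's inequality, the laws of these two vectors are within $\sqrt{k/M}$ in total variation.

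Define
\[\lambda(c)=n\PP(Y_{j+1}=c\mid\cG),\qquad \Lambda=\sum_{c\in F'}\lambda(c),\qquad\lambda_*=\max_{c\in[m]}\lambda(c).\]
Then $\E\Lambda=\E W$ and $\sum_c\lambda(c)\le n$. Each color occurs at most once in the list, so $\lambda_*\le n/(n-j)\le2$. By \eqref{eq:density},
\[\E\lambda_*=n\sum_w\max_{c\in[m]}\PP\big((Y_1,\dots,Y_{j+1})=(w,c)\big)\le 2^jn/m=o(1).\]

We now compare moments of order $s\le k$. Let $\phi(w_1,\dots,w_s)=\PP(w_1,\dots,w_s\in F')$ if the $w_i$ are distinct colors, and let $\phi=0$ otherwise. Then $0\le\phi\le\theta^s$, and
\[\E(W)_s=(n)_s\,\E\phi(Y_{j+1},\dots,Y_{j+s})=n^s\,\E\phi(Y_{j+1},\dots,Y_{j+s})+o(1).\]
Expand $\E\Lambda^s$ as a sum over $s$-tuples of colors. The tuples with distinct entries contribute $n^s\E\phi(\tilde Y_1,\dots,\tilde Y_s)$. Those with exactly $t<s$ distinct entries contribute at most $s^s(n\theta)^t\E\lambda_*^{s-t}=o(1)$. Consequently, for large $m$,
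\[|\E(W)_s-\E\Lambda^s|\le(n\theta)^s\sqrt{k/M}+o(1)\le\delta,\qquad 1\le s\le k.\]

On $0\le z\le 1$, the functions $(1-z)^W$ and $e^{-z\Lambda}$ differ from their Taylor polynomials of degree $k-1$ by at most $(W)_k/k!$ and $\Lambda^k/k!$. Also $\E(W)_k\le(m\theta^2)^k=K^{2k}$. Thus
\[\big|\E(1-z)^W-\E e^{-z\Lambda}\big|\le\frac{2K^{2k}}{k!}+\sum_{s=1}^k\frac\delta{s!}\le4\delta.\qedhere\]
\end{proof}

\section{Mean-field representation.}\label{sec:mf}
In this section $m$ and $a$ are fixed, and we treat the two hunting rules together. Each call carries an ordering of the colors and takes the first color that is idle at both ends. The ordering is the natural one for sequential hunting, and is uniform and independent for random hunting.

\subsection{The limit.}
For a law $\nu$ on subsets of $[m]$, let $Q_\nu$ be the generator of the following Markov chain on sets $A\subseteq[m]$. Each color is added to $A$ at rate $1$. At rate $a$, a set $S$ is drawn from $\nu$, an ordering is drawn as above, and the first element of $A\cap S$, if any, is removed from $A$. Consider the equations
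\begin{equation}\label{eq:ode}
\dot\mu_t=\mu_tQ_{\mu'_t},\qquad\dot\mu'_t=\mu'_tQ_{\mu_t}.
\end{equation}
By a \emph{trajectory} we mean a solution that is defined for all $t\in\R$ and takes values in pairs of probability vectors.

\begin{lemma}\label{lem:limit}
Every sequence $r\to\infty$ has a subsequence for which there is a stationary random trajectory $\omega=(\mu_t,\mu'_t)_{t\in\R}$ such that
\[B\to\E\sum_{S\cap S'=\emptyset}\mu_0(S)\mu'_0(S'),\qquad I\to\E\sum_S|S|\,\mu_0(S).\]
Moreover, $\mu_t\{S:c\in S\}=\mu'_t\{S:c\in S\}$ for all $c$ and $t$.
\end{lemma}

\begin{proof}
Let $\mu^r_t$ and $\mu'^r_t$ be the empirical laws of the idle sets on the two sides of the stationary network. Each coordinate jumps by $1/r$, at rate at most $(a+m)r$. The drift of the pair is exactly the right side of \eqref{eq:ode}, whichever way the calls in progress join the two sides. So the pair satisfies the integral form of \eqref{eq:ode} up to martingales whose predictable quadratic variation grows at rate at most $(a+m)/r$. These vanish uniformly on bounded intervals by Doob's inequality.

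The drift is bounded and continuous. Hence the processes are tight, and each limit point is a stationary random trajectory. The quantities $B$ and $I$ are expectations of the displayed continuous functions of $(\mu^r_0,\mu'^r_0)$. The last assertion holds in every finite network and passes to the limit.
\end{proof}

\subsection{A tagged pair of switches.}\label{sec:tagged}
Fix a trajectory. We construct the idle set $A(t)$ of a tagged input switch from a Poisson process with two kinds of points. \emph{Ticks} of each color occur at rate $1$, and add that color to $A$. \emph{Calls} occur at rate $a$. A call at time $t$ carries an ordering and a set $S$ with law $\mu'_t$, and removes the first element of $A\cap S$, if any.

Almost surely there are arbitrarily early intervals in which every color ticks and no call occurs. After such an interval the idle set is $[m]$, whatever it was before. So $A(t)$ is determined by the points up to time $t$, as the limit of the chains started at time $-T$ as $T\to\infty$. Starting these chains with law $\mu_{-T}$ and using \eqref{eq:ode} shows that $A(t)$ has law $\mu_t$. We construct the idle set $A'(t)$ of a tagged output switch in the same way from an independent Poisson process, with $\mu$ and $\mu'$ exchanged. We write $A=A(0)$ and $A'=A'(0)$.

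Call a function of these Poisson processes \emph{increasing} if adding a tick cannot decrease it and adding a call cannot increase it. We use the Harris--FKG inequality for Poisson processes \cite[Theorem 20.4]{lp}, which states that
\begin{equation}\label{eq:fkg}
\Cov(f,g)\ge0\qquad\text{for all bounded increasing }f,g.
\end{equation}
It also applies conditionally on an independent part of the processes.

\begin{lemma}\label{lem:monotone}
For all $c$ and $t$, the functions $\1\{c\in A(t)\}$ and $\1\{c\in A'(t)\}$ are increasing.
\end{lemma}

\begin{proof}
A tick can only enlarge the idle set, and a call can only shrink it. It is therefore enough to check that both updates preserve an inclusion $A_1\subseteq A_2$. This is clear for a tick. If a call removes from $A_2$ a color that belongs to $A_1$, then this color is also the first element of $A_1\cap S$, so it is removed from $A_1$ as well.
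\end{proof}

\subsection{Uniqueness for sequential hunting.}
Under sequential hunting, the first $c-1$ colors are not affected by color $c$. This allows an $\ell^1$ contraction argument, in the spirit of Crandall and Tartar \cite{ct}, applied to one color at a time.

\begin{lemma}\label{lem:unique}
For sequential hunting there is exactly one trajectory. It is constant in time and satisfies $\mu=\mu'$.
\end{lemma}

\begin{proof}
Existence follows from Lemma \ref{lem:limit}. Suppose inductively that $A(t)\cap[c-1]$ and $A'(t)\cap[c-1]$ have one fixed law $\pi$, for all trajectories and all $t$. This is trivial for $c=1$. Each of these two sets is then a Markov chain with a fixed generator $R$. For $S\subseteq[c-1]$ put $g_t(S)=\PP(A(t)\cap[c]=S\cup\{c\})$, and define $g'_t$ in the same way. By \eqref{eq:ode},
\[\dot g(S)=(gR)(S)+\pi(S)-g(S)-a\sum_{S':\,S\cap S'=\emptyset}g(S)g'(S'),\]
and symmetrically for $g'$.

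Let $(\hat g,\hat g')$ come from a second trajectory. Put $d=g-\hat g$, $d'=g'-\hat g'$ and $V=\|d\|_1+\|d'\|_1$. Since $R$ is a generator, $\sum_S\sgn(d(S))\,(dR)(S)\le0$. Hence, for almost every $t$,
\[\dot V\le-V-a\sum_{S\cap S'=\emptyset}\big(\sgn d(S)+\sgn d'(S')\big)\big(g(S)g'(S')-\hat g(S)\hat g'(S')\big).\]
If the first factor of a summand is positive, then $d(S)\ge0$ and $d'(S')\ge0$, so the second factor is nonnegative. Likewise, if the first factor is negative, the second is nonpositive. Thus $\dot V\le-V$. As $V$ is bounded on all of $\R$, it vanishes.

Shifting a trajectory in time, or exchanging its two components, gives another trajectory. So $g$ is constant and $g=g'$. Together with $\pi$, it determines the law of $A(t)\cap[c]$ and of $A'(t)\cap[c]$, which completes the induction.
\end{proof}

Lemmas \ref{lem:limit} and \ref{lem:unique} prove the convergence asserted in Theorem \ref{thm:seq}.

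\section{Sequential hunting.}\label{sec:seq}
We work with the tagged pair for the trajectory of Lemma \ref{lem:unique}, so $A(\cdot)$ and $A'(\cdot)$ are independent copies of a stationary Markov chain. Define
\[h_c=\PP(c\in A),\qquad\cB_k=\{A\cap A'\cap[k]=\emptyset\},\qquad L_k=a\PP(\cB_k).\]
Thus $L_k$ is the rate at which calls overflow the first $k$ colors. We have $L_0=a$, $L_m=L$ and $I^{\seq}=\sum_ch_c$. Both hypotheses of Theorem \ref{thm:seq} imply $L>0$, which we assume from now on. Color $c$ is released and taken at equal rates, so
\begin{equation}\label{eq:balance}
1-h_c=a\PP(\cB_{c-1},\ c\in A\cap A')=L_{c-1}-L_c.
\end{equation}

\subsection{The bias seen by overflow calls.}
For a bounded function $f$ of the Poisson process of the input switch, let
\[\Gamma_k(f)=\E f-\E[f\mid\cB_k],\qquad\gamma_{c,k}=\Gamma_k(\1\{c\in A\}).\]
The first part of the next lemma shows that this bias also controls the negative dependence between the two ends of an overflow call. The second part shows that the bias is small for most colors.

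\begin{lemma}\label{lem:bias}
If $f$ is increasing, then $\Gamma_k(f)\ge0$. For such $f$, and for every function $\psi$ of the Poisson process of the output switch with values in $[0,y]$,
\begin{equation}\label{eq:decouple}
\E[f\psi\mid\cB_k]\ge\E f\cdot\E[\psi\mid\cB_k]-y\Gamma_k(f).
\end{equation}
Furthermore,
\begin{equation}\label{eq:budget}
\sum_{c\le k}\gamma_{c,k}\le\frac a{L_k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal F'$ be the $\sigma$-field of the output switch, and put
\[D=\E f\cdot\PP(\cB_k\mid\mathcal F')-\E[f\1\{\cB_k\}\mid\mathcal F'].\]
The function $-\1\{\cB_k\}$ is increasing by Lemma \ref{lem:monotone}, so \eqref{eq:fkg} gives $D\ge0$. Also $\E D=\PP(\cB_k)\Gamma_k(f)$, which shows that $\Gamma_k(f)\ge0$. Now \eqref{eq:decouple} follows from
\[\E[f\psi;\cB_k]=\E f\cdot\E[\psi;\cB_k]-\E[\psi D],\qquad \E[\psi D]\le y\E D.\]

For \eqref{eq:budget}, let $Z=|A\cap[k]|$ and $\ell=a\PP(\cB_k\mid A)$. The count $Z$ increases by one at rate $k-Z$ and decreases by one at rate $a-\ell$. By stationarity both rates have mean $a-L_k$. The mean drift of $(Z-\E Z)^2$ is also zero, so
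\[\E\big[(Z-\E Z)(k-Z-a+\ell)\big]+a-L_k=0.\]
Therefore
\[L_k\Gamma_k(Z)=-\Cov(Z,\ell)=a-L_k-\Var Z\le a.\]
Since $\Gamma_k$ is linear, this is \eqref{eq:budget}.
\end{proof}

\subsection{A single color.}
The event $\{c\in A'\}$ is rare, so applying \eqref{eq:decouple} to its indicator loses too much. We first replace the indicator by a conditional probability, which is usually small and can be truncated.

Say that a call at time $t$ \emph{offers} color $c$ if its set contains $c$ and is disjoint from $A(t-)\cap[c-1]$. Color $c$ is taken only at offers, and it is busy just after each offer. The offers depend only on the calls and on the ticks of colors below $c$. Let $\tau_c$ be the time elapsed at time $0$ since the last offer of $c$. Then $c\in A$ exactly when $c$ ticks in $(-\tau_c,0]$. So the conditional probability that $c\in A$, given everything except the ticks of $c$, is
\[p_c=1-e^{-\tau_c}.\]
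By Lemma \ref{lem:monotone}, adding a tick can only remove offers, and adding a call can only create them. Hence $p_c$ is increasing. Let $p'_c$ be its counterpart at the output switch, and put $q_c(y)=\E\min(p_c,y)$.

\begin{lemma}\label{lem:color}
For $1\le c\le k\le m$,
\begin{align}
h_c\big(q_c(y)-\gamma_{c,k}\big)&\le\frac1{L_k}+y\gamma_{c,k}, &&0<y\le1,\label{eq:up}\\
L_{c-1}\,q_c(y)^2+\frac{4q_c(y)}y&\ge1, &&0<y<1.\label{eq:down}
\end{align}
\end{lemma}

\begin{proof}
Condition on everything except the ticks of $c$ at the input switch. Then \eqref{eq:fkg} gives $\PP(c\in A,\cB_k)\le\E[p_c;\cB_k]$, that is, $\Gamma_k(p_c)\le\gamma_{c,k}$. The function $p_c-\min(p_c,y)$ is increasing, so also $\Gamma_k(\min(p_c,y))\le\gamma_{c,k}$. By the symmetry of the two switches,
\[\E[\min(p'_c,y)\mid\cB_k]\ge q_c(y)-\gamma_{c,k}.\]
The event $\cB_{c-1}$ contains $\cB_k$ and does not depend on the ticks of $c$. So \eqref{eq:balance} gives
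\[1\ge a\E[p_cp'_c;\cB_{c-1}]\ge L_k\,\E[p_c\min(p'_c,y)\mid\cB_k].\]
Applying \eqref{eq:decouple} with $f=p_c$ and $\psi=\min(p'_c,y)$ proves \eqref{eq:up}.

For \eqref{eq:down}, define $\theta$ by $y=1-e^{-\theta}$, and define fresh colors as in Section \ref{sec:fresh}. Color $c$ is fresh at the input switch exactly when it ticks in $(-\min(\tau_c,\theta),0]$. This has conditional probability $\min(p_c,y)$. By \eqref{eq:fkg},
\[a\PP(\cB_{c-1},\ c\text{ is fresh at both switches})=a\E[\min(p_c,y)\min(p'_c,y);\cB_{c-1}]\le L_{c-1}q_c(y)^2.\]

Next, $a\PP(\cB_{c-1},\ c\in A\cap A',\ c\text{ is not fresh at the input switch})$ is the rate at which $c$ is taken from the input switch while not fresh. The last tick of $c$ before such an event is followed by $\theta$ time units without an offer, and different events have different last ticks. The ticks of $c$ are independent of the stationary process of offers, so ticks of this kind occur at rate $\PP(\tau_c>\theta)$. The same bound holds at the output switch. Substituting in \eqref{eq:balance},
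\[1-h_c\le L_{c-1}q_c(y)^2+2\PP(\tau_c>\theta).\]
Finally, $h_c\le q_c(y)+\PP(\tau_c>\theta)$ and $\PP(\tau_c>\theta)\le q_c(y)/y$, which yields \eqref{eq:down}.
\end{proof}

Since $q_c(1)=h_c\le1$, the case $y=1$ of \eqref{eq:up} gives
\begin{equation}\label{eq:rough}
h_c^2\le\frac1{L_k}+2\gamma_{c,k}.
\end{equation}
We will use this for the few colors whose bias is large.

\subsection{Proof of Theorem \ref{thm:seq}.}
\begin{proof}
We group the colors into blocks on which the overflow rate changes little. Let $0<\eta\le1$ satisfy $\eta L\ge2$. Put $k_0=m$, and let $k_{j+1}$ be the smallest $k\ge0$ with $L_k\le(1+\eta)L_{k_j}$. By \eqref{eq:balance}, $0\le L_{k-1}-L_k\le1$. So the $k_j$ decrease strictly until they reach $0$, and
\begin{equation}\label{eq:growth}
L_{k_{j+1}}\ge(1+\eta)L_{k_j}-1\ge(1+\eta/2)L_{k_j}\qquad\text{if }k_{j+1}>0.
\end{equation}
The blocks are the intervals $(k_{j+1},k_j]$. For a color $c$ in such a block, write $J=L_{k_j}$ and $\gamma_c=\gamma_{c,k_j}$. Then $J\le L_{c-1}\le(1+\eta)J$. By Lemma \ref{lem:bias}, the $\gamma_c$ of a block are nonnegative and sum to at most $a/J$.

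To prove \eqref{eq:sharp}, assume $L\ge20^4a^{2/3}$ and take $\eta=a^{1/6}L^{-1/4}\le1/20$. Since $L\le a$, we have $a\ge20^{12}$, and so $\eta^2L=a^{1/3}L^{1/2}>2$. In particular $\eta L\ge2$, and $y=J^{-1/2}/\eta$ is less than $1$.

If $q_c(y)\le J^{-1/2}$, then \eqref{eq:down} gives $Jq_c(y)^2\ge(1-4\eta)/(1+\eta)\ge1-5\eta$. So in every case $q_c(y)\ge(1-5\eta)J^{-1/2}$. If $\gamma_c\le\eta^2J^{-1/2}$, it follows from \eqref{eq:up} that
\[h_c\le\frac{1+\eta}{1-6\eta}J^{-1/2}\le(1+10\eta)J^{-1/2}.\]
If $\gamma_c>\eta^2J^{-1/2}$, it follows from \eqref{eq:rough} that
\[h_c\le J^{-1/2}+\sqrt{2\gamma_c}\le J^{-1/2}+\frac{2J^{1/4}}\eta\gamma_c.\]
Since $(1+10\eta)\sqrt{1+\eta}\le1+11\eta$, summing over all colors gives
\begin{equation}\label{eq:sum}
I^{\seq}\le(1+11\eta)\sum_{c=1}^mL_{c-1}^{-1/2}+\frac{2a}\eta\sum_{j:\,k_j>0}L_{k_j}^{-3/4}.
\end{equation}

By \eqref{eq:growth}, the last sum is at most $3L^{-3/4}/\eta$. The second term of \eqref{eq:sum} is therefore at most $6a\eta^{-2}L^{-3/4}=6\eta\sqrt a$. For the first term, \eqref{eq:balance} and $L^{-1/2}\le\eta$ give
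\[\sum_{c=1}^mL_{c-1}^{-1/2}=\sum_{c=1}^m\frac{L_{c-1}-L_c+h_c}{\sqrt{L_{c-1}}}\le2\big(\sqrt a-\sqrt L\big)+\eta I^{\seq}.\]
Solving \eqref{eq:sum} for $I^{\seq}$ yields $I^{\seq}\le2(\sqrt a-\sqrt L)+O(\eta\sqrt a)$ with an absolute implied constant. This is \eqref{eq:sharp}, because $\eta\sqrt a=a^{2/3}L^{-1/4}$.

To prove \eqref{eq:crude}, take $\eta=1$. By \eqref{eq:growth} there are $O(\log a)$ blocks. Consider a block with $n$ colors, and let $H$ be the sum of its $h_c$. Summing \eqref{eq:balance} gives $n\le J+H$, while \eqref{eq:rough} and the Cauchy--Schwarz inequality give $H^2\le n(n+2a)/J$. If $H\le J$, then $H^2\le4(J+a)\le8a$. If $H>J$, then $H\le4(H+a)/J$, and $J\ge\sqrt a\ge8$ implies $H\le8\sqrt a$. So each block contributes at most $8\sqrt a$ to $I^{\seq}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}
\begin{proof}
Consider the network with $m^{\seq}(a,b)-1$ colors. Its loss rate satisfies $L>ab$, so \eqref{eq:sharp} applies for large $a$. With \eqref{eq:little}, this gives
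\[m^{\seq}(a,b)-1\le(1-b)a+2\big(1-\sqrt b\big)\sqrt a+C\sqrt a\,(ab^3)^{-1/12}.\]
The last term is $o(\sqrt a)$ by assumption.

Now let $m=m^{\opt}(a,b)$, which is at most $m^{\seq}(a,b)$. By \eqref{eq:little}, $m\ge(1-b)a+I^{\opt}(m,a)$. These two bounds show that $m/a\to1-b_0$. Theorem \ref{thm:lower} therefore applies, and gives $m\ge(1-b)a+2(1-\sqrt{b_0})\sqrt a-o(\sqrt a)$.
\end{proof}

\section{Random hunting.}\label{sec:random}
Lee's approximation \cite{lee} treats all links as independently idle with probability $I/m$. It predicts $B=(1-(I/m)^2)^m$, that is, $I\approx\sqrt{m\log(1/B)}$. We show that random hunting leaves at least this many links idle. The proof does not require uniqueness of the trajectory.

\begin{theorem}\label{thm:random}
Let $0\le b_0<1$ and $\sigma=\sqrt{(1-b_0)\log(1/b_0)}$, with $\sigma=\infty$ if $b_0=0$. If $a\to\infty$ and $m/a\to1-b_0$, then $\liminf I^{\ran}(m,a)/\sqrt a\ge\sigma$. Consequently, whenever $b=b(a)\to b_0$,
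\[\liminf_{a\to\infty}\frac{m^{\ran}(a,b)-(1-b)a}{\sqrt a}\ge\sigma>2\big(1-\sqrt{b_0}\big).\]
\end{theorem}

\begin{proof}
Write $I=I^{\ran}(m,a)$ and $B=B^{\ran}(m,a)$. It suffices to consider a subsequence along which $I/\sqrt a\to\iota<\infty$. Then $B\to b_0$ by \eqref{eq:little}, and $\iota>0$ by Theorem \ref{thm:lower}. For each $a$, apply Lemma \ref{lem:limit} along network sizes that attain the lower limit defining $B^{\ran}$. Let $\PP_\omega$ and $\E_\omega$ refer to the tagged pair given the resulting trajectory $\omega$.

Let $x_c(t)=\PP_\omega(c\in A(t))=\PP_\omega(c\in A'(t))$, and put $W_c=|(A\cap A')\setminus\{c\}|$. At time $0$, \eqref{eq:ode} and \eqref{eq:fkg} give
\begin{equation}\label{eq:xdot}
\dot x_c=1-x_c-a\,\E_\omega\frac{\1\{c\in A\cap A'\}}{1+W_c}\ge1-x_c-ax_c^2\,\E_\omega\frac1{1+W_c}.
\end{equation}

Fix $K,\epsilon>0$ and let $\theta=K/\sqrt m$. Let $F$ and $F'$ be the fresh sets of the tagged switches, and let $W=|F\cap F'|$. Given $\omega$, these sets are independent. They are $\theta$-spread, since each fresh color has ticked in the last $\theta$ time units. We have $W_c\ge W$ unless $c\in F\cap F'$, so the last expectation in \eqref{eq:xdot} is at most
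\[\kappa(\omega)=\E_\omega\frac1{1+W}+\theta^2.\]
After averaging over $\omega$ the tagged switches are stationary, so the argument for \eqref{eq:stale} applies to them. It gives $\PP(W=0)\le B+2I/(a\theta)$. By \eqref{eq:inverse} and the concavity of $x\mapsto x^z$,
\begin{equation}\label{eq:kappa}
\limsup\E\kappa\le\int_0^1\big(b_0+2\iota/K+\epsilon\big)^z\,dz+\epsilon.
\end{equation}

At all times $\dot x_c\ge1-(1+a)x_c$, so $x_c\ge1/(1+a)$ on every trajectory. Thus $1/x_c(t)$ is a bounded stationary process with bounded derivative, and $\E[\dot x_c/x_c^2]=0$. Dividing \eqref{eq:xdot} by $x_c^2$ and taking expectations gives $\E[(1-x_c)/x_c^2]\le a\E\kappa$. The function $(1-x)/x^2$ is convex on $(0,1]$, and $\sum_c\E x_c=I$. Averaging over $c$ and using Jensen's inequality, we get
\[\Big(1-\frac Im\Big)\frac{m^2}{aI^2}\le\E\kappa.\]
Let $a\to\infty$, and then let $K\to\infty$ and $\epsilon\to0$ in \eqref{eq:kappa}. This gives $(1-b_0)^2/\iota^2\le\int_0^1b_0^z\,dz$. If $b_0>0$, the integral equals $(1-b_0)/\log(1/b_0)$, so $\iota\ge\sigma$. If $b_0=0$, the inequality is impossible for finite $\iota$.

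For the second assertion, suppose that $(m^{\ran}-(1-b)a)/\sqrt a$ is bounded along a subsequence. Then $m^{\ran}/a\to1-b_0$ along it, and the first assertion applies to the inequality $m^{\ran}-(1-b)a\ge I^{\ran}(m^{\ran},a)$. Finally, the Cauchy--Schwarz inequality gives $2(1-\sqrt{b_0})=\int_{b_0}^1x^{-1/2}dx<\sigma$.
\end{proof}

For example, at $b=10^{-3}$ the coefficient of $\sqrt a$ is less than $1.94$ under sequential hunting and more than $2.62$ under random hunting.

\section{Open questions.}\label{sec:open}
Theorem \ref{thm:main} requires $a^{1/3}b\to\infty$. We expect the same formula to hold whenever $a^{1/2}b\to\infty$, and we expect that the logarithm in \eqref{eq:critical} can be removed. In both cases the loss comes from \eqref{eq:rough}, which does not exclude a small set of links that stay idle for a long time. When $b$ is of order $a^{-1/2}$, the fluctuations of the load at a switch matter on the same scale as the idle links studied here. A rule that favors heavily loaded switches may then improve on sequential hunting.

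Our upper bound concerns a fixed hunting order. We have not proved it for the adaptive packing rule that takes the busiest available middle switch, although Theorem \ref{thm:lower} shows that this rule cannot do better to second order. We also do not know whether Theorem \ref{thm:random} is sharp, or how fast $r$ must grow for Theorem \ref{thm:main} to hold when $r$ and $a$ increase together.

Finally, one can ask about general holding times and longer routes. If each call needs the same color on $d$ links, the heuristic of Section \ref{sec:model} suggests the second-order term $\frac d{d-1}(1-b^{1-1/d})a^{1-1/d}$. The sign argument in Lemma \ref{lem:unique} is special to $d=2$, and the construction behind Lemma \ref{lem:monotone} uses exponential holding times.

\end{document}
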